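\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\trn}{\operatorname{tr}_n}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Bilinear Forms of Spectral Projectors of Sample Covariance\\
up to the Phase Transition}
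\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\hat\Sigma$ be the sample covariance of $n$ i.i.d.\ centered Gaussian vectors in a
separable Hilbert space, with an arbitrary covariance operator $\Sigma$. Let $\mu_r$ be an
eigenvalue of $\Sigma$ with multiplicity $m_r$, spectral gap $\bar g_r$ and spectral
projector $P_r$, and put
$$
\kappa_r:=\frac1n\sum_{s\ne r}\frac{m_s\mu_s^2}{(\mu_r-\mu_s)^2},\qquad
N_r:=n(1-\kappa_r)^3\,\frac{\bar g_r^2}{\mu_r^2}.
$$
We prove concentration bounds and asymptotic normality for bilinear forms of the empirical
projector $\hat P_r$ whenever $\kappa_r<1$ and $N_r/m_r$ is large. The bias and the variance
are explicit, the constants are absolute, and there are no logarithmic factors. Nothing is
assumed about the effective rank, the operator norm or the shape of the spectrum of $\Sigma$.
The threshold $\kappa_r=1$ is exact: under mild conditions, the empirical eigenvectors beyond
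it are asymptotically orthogonal to the true ones. In the spiked model the bounds hold down to
the critical window of the Baik--Ben Arous--P\'ech\'e transition. We also obtain the exact
order of the remainder in the bias, and a bias correction that needs no sample splitting.
\end{abstract}

\section{Introduction}\label{sec:intro}

Principal component analysis estimates the spectral projectors of a covariance operator by
those of the sample covariance. For a fixed covariance, the asymptotic normality of these
estimators is classical \cite{Anderson,DPR}. For covariances that vary with the sample size
there are two rather different theories. Perturbation theory gives dimension-free bounds for
general covariances, but it needs the noise to be small compared with the spectral gap. Random
matrix theory reaches the phase transition at which the principal components are lost, but
only for covariances of a special structure. For Gaussian data, we prove a result that has
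both features.

Let $\HH$ be a real separable Hilbert space. We write $\|\cdot\|$ for the norm of vectors and
the operator norm, $\|\cdot\|_1$ for the trace norm and $\|\cdot\|_2$ for the Hilbert--Schmidt
norm. The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ involve absolute constants, unless stated
otherwise.

\begin{assumption}
The vectors $X_1,\dots,X_n\in\HH$ are i.i.d.\ centered Gaussian with covariance $\Sigma$.
\end{assumption}

Write $\Sigma=\sum_s\mu_sP_s$, where $\mu_1>\mu_2>\dots>0$ and $m_s={\rm rank}(P_s)$. Fix $r$,
and abbreviate $\mu=\mu_r$, $P=P_r$, $m=m_r$. Let $k=\sum_{s<r}m_s$, and let $\bar g$ be the
distance from $\mu$ to $\{0\}\cup\{\mu_s:s\neq r\}$. Let
$\hat\lambda_1\ge\hat\lambda_2\ge\dots$ be the eigenvalues of
$\hat\Sigma=n^{-1}\sum_jX_j\otimes X_j$, and let $\hat P$ be its spectral projector
corresponding to $\hat\lambda_{k+1},\dots,\hat\lambda_{k+m}$. It is well defined a.s.\ if
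$k+m\le n$, which will always be the case. Put
$$
C_r:=\sum_{s\ne r}\frac{P_s}{\mu-\mu_s},\qquad
L_r:=C_r(\hat\Sigma-\Sigma)P+P(\hat\Sigma-\Sigma)C_r,\qquad
{\bf r}(\Sigma):=\frac{\tr\Sigma}{\|\Sigma\|}.
$$

Koltchinskii and Lounici \cite{KL} proved that, if
$\E\|\hat\Sigma-\Sigma\|\le(1-\gamma)\bar g/2$, then with probability at least $1-e^{-t}$
\begin{equation}\label{eq:KL}
|\la(\hat P-\E\hat P-L_r)u,v\ra|\le D_\gamma\frac{\|\Sigma\|^2}{\bar g^2}
\Bigl(\sqrt{\frac{{\bf r}(\Sigma)}n}\vee\sqrt{\frac tn}\vee\frac tn\Bigr)
\sqrt{\frac tn}\,\|u\|\|v\|.
\end{equation}
They deduced the asymptotic normality of bilinear forms when ${\bf r}(\Sigma)=o(n)$ and
$\|\Sigma\|/\bar g$ is bounded. In the same regime, Koltchinskii, L\"offler and Nickl
\cite{KLN} constructed efficient estimators of linear forms of eigenvectors. The relative
perturbation theory of Jirak and Wahl \cite{JW1,JW2,Wahl} covers a wider range. For subgaussian
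data its conditions are of the type
\begin{equation}\label{eq:JW}
\frac\mu{\bar g}\Bigl(\sum_{s\ne r}\frac{m_s\mu_s}{|\mu-\mu_s|}+\frac{m\mu}{\bar g}\Bigr)\ll n .
\end{equation}
Small gaps were treated in \cite{LCPC,Agterberg} for a low rank signal in isotropic noise, with
logarithmic losses. Recently, Dinh, Le and Ho \cite{DLH} treated them under moment assumptions,
by a reduction to a leading block of bounded dimension that is valid when
${\bf r}(\Sigma)=o(n)$.

On the random matrix side, the phase transition was found by Baik, Ben Arous and P\'ech\'e
\cite{BBP}, and its effect on eigenvectors by Paul \cite{Paul}. For finite rank perturbations
of the identity, Bloemendal, Knowles, Yau and Yin \cite{BKYY} bounded the bilinear forms down
to the critical window, up to factors $n^{o(1)}$, and Bao, Ding, Wang and Wang \cite{BDWW}
found their limit laws. More general bulk spectra are considered in \cite{Mestre,PZHB,Seo},
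in asymptotic regimes that tie the dimension to $n$ and keep the eigenvalue away from the
threshold. Dimension-free deterministic equivalents for the bulk of the spectrum were obtained
by Cheng \cite{Cheng}. Many of these works allow non-Gaussian data, which we do not.

Our results are stated in terms of the following quantities.

\begin{definition}
Let $V:=\mu C_r\Sigma C_r=\sum_{s\ne r}\frac{\mu\mu_s}{(\mu-\mu_s)^2}P_s$, and define
$$
\kappa:=\frac1n\sum_{s\ne r}\frac{m_s\mu_s^2}{(\mu-\mu_s)^2},\qquad
\rho:=\frac{\tr V}{n},\qquad
\alpha:=\frac{(1-\kappa)_+}{(1-\kappa)_++\rho}.
$$
If $\kappa<1$, define also
$$
N:=n(1-\kappa)^3\frac{\bar g^2}{\mu^2},\qquad
\nu^2(v):=\frac{\la Vv,v\ra}{n(1-\kappa)},\quad v\in\HH .
$$
\end{definition}

The threshold $\kappa=1$, the overlap $\alpha$ and the factor $(1-\kappa)^{-1}$ in the variance
are familiar from proportional asymptotics \cite{Paul,Mestre}. What is new is that they govern
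$\hat P$ non-asymptotically for every $\Sigma$, with $N$ in the role of the sample size.

\medskip\noindent{\bf Example: Spiked Covariance Model.}
Let $\Sigma$ have one eigenvalue $1+d$ and $p$ eigenvalues equal to $1$. Then
$\kappa=p/(nd^2)$, and near the threshold $N\asymp(n\wedge p)(1-\kappa)^3$. Thus $N$ is large
exactly outside the critical window $1-\kappa\lesssim(n\wedge p)^{-1/3}$ of \cite{BBP,BKYY}.

\medskip\noindent{\bf Example: Polynomial Decay.}
Let $\mu_j=j^{-2}$, with all eigenvalues simple. Then $\kappa\asymp\rho\asymp r^2/n$ and
$\mu/\bar g\asymp r$. The hypothesis of \eqref{eq:KL} requires $r^6\lesssim n$, and
\eqref{eq:JW} requires $r^2\log r\ll n$. Our results hold for $r^2\ll n$. Next, let $r=1$,
$\mu_1=1$ and $\mu_j=j^{-1/3}$ for $2\le j\le p$. Then ${\bf r}(\Sigma)\asymp p^{2/3}$ and
$\kappa\asymp p^{1/3}/n$. Both \eqref{eq:KL} and \eqref{eq:JW} stop at $p\asymp n^{3/2}$, while
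our results hold up to $p\asymp n^3$.

\medskip
The paper is organized as follows.
\begin{itemize}
\item Section \ref{sec:prelim} collects the tools. In Section \ref{sec:res} we bound the
resolvent of the Gram matrix at a real point inside a gap of its spectrum. This includes a
dimension-free form of the exact separation theorem of Bai and Silverstein \cite{BS}.

\item Section \ref{sec:main} contains the main result, Theorem \ref{th:main}. Under the sole
condition that $\delta=\sqrt{(m+t)/N}$ is small, we have with probability at least $1-e^{-t}$
$$
P\hat PP=\alpha\bigl(P+O(\delta)\bigr),\qquad
\la\hat Pu,v\ra=\alpha\,\nu(v)\bigl(\zeta+O(\delta\sqrt t)\bigr)
$$
for a unit vector $u\in\ran P$ and $v\in\ker P$, where $\zeta$ is standard normal.

\item In Section \ref{sec:bias} we show that $\E\hat P$ is a multiple of $P$ up to $O(m/N)$.
For a bounded $\|\Sigma\|/\bar g$, the remainder in \cite{KL} is $O(m\sqrt{{\bf r}(\Sigma)}/n)$.

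\item In Section \ref{sec:asymp} we prove asymptotic normality when $m/N\to0$. We also prove a
converse, which shows that $P\hat PP-\alpha P\to0$ on both sides of the threshold.

\item In Section \ref{sec:simple} we estimate $\alpha$ from the sample eigenvalues and remove
the bias of linear forms of eigenvectors.
\end{itemize}

The proofs combine several known ideas. We linearize the Gram matrix as in \cite{KY}, and follow
its resolvent along a characteristic of a Brownian flow as in \cite{SW,AH}. Discrete
interpolations of a similar kind appear in \cite{CM,Cheng}. The passage from the resolvent to
the eigenvectors is a Schur complement argument as in \cite{Paul}, and the converse uses the
integration by parts and Poincar\'e method of \cite{PS}. The main new ingredient is the potential
\eqref{eq:D}, which is in the spirit of the barrier method of \cite{BSS}. It keeps the
eigenvalues out of an interior gap with exponentially small failure probability. Unlike the
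general spectral inclusion bounds of \cite{BBvH}, it costs no logarithm of the dimension.

\section{Preliminaries}\label{sec:prelim}

Throughout, $t\ge1$ and $\trn:=n^{-1}\tr$. We intersect a bounded number of events of
probability $1-O(e^{-t})$ without comment, since replacing $t$ by $t+O(1)$ changes only the
constants.

\subsection{Gaussian and martingale bounds}

Let $\Xi$ be an $n\times m$ matrix with i.i.d.\ $\mathcal N(0,1/n)$ entries, and let $F$ be a
fixed symmetric matrix. The Hanson--Wright inequality and a $1/4$-net of the unit sphere of
$\R^m$ (see \cite{Ver}) give, with probability at least $1-e^{-t}$,
\begin{equation}\label{eq:HW}
\|\Xi^TF\Xi-(\trn F)I\|\lesssim\frac{\|F\|_2\sqrt{m+t}+\|F\|(m+t)}n .
\end{equation}
We also use two standard consequences of Gordon's inequality and Gaussian concentration
\cite{Ver}. Each holds with probability $1-o(1)$ as $n\to\infty$, uniformly in $m$ and $Q$. If
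$m\le n/2$, then $\Xi^T\Xi\succeq I/16$. For any $m$ and any $0\preceq Q\preceq I$,
\begin{equation}\label{eq:Gordon}
\sup_{\|y\|=1}\bigl|\,\|Q^{1/2}\Xi^Ty\|-\sqrt{\trn Q}\,\bigr|\le2 .
\end{equation}

\begin{lemma}\label{lem:mart}
Let $z_s$ be an It\^o process in a Euclidean space with norm $|\cdot|$, with drift $a_s$ and
covariance rate $Q_s$, defined up to a stopping time $\tau\le1$. Suppose that, for nonrandom
nonnegative functions $f,g,g'$,
$$
2\la z_s,a_s\ra+\tr Q_s\le2f_s|z_s|+g_s,\qquad \|Q_s\|\le g_s',\qquad s\le\tau .
$$
Then, with probability at least $1-e^{-t}$,
$$
\sup_{s\le\tau}|z_s|\le|z_0|+\int_0^1f+\frac32\Bigl(\int_0^1g\Bigr)^{1/2}
+\Bigl(2t\int_0^1g'\Bigr)^{1/2}.
$$
\end{lemma}

\begin{proof}
We may assume $\gamma:=\int_0^1g>0$. By It\^o's formula, $(|z_s|^2+\gamma)^{1/2}$ has drift at
most $f_s+g_s/(2\sqrt\gamma)$. Its martingale part has quadratic variation at most
$\int_0^1g'$. Apply the exponential martingale inequality.
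\end{proof}

\subsection{The Gram matrix and its linearization}\label{sec:lin}

All our statements are scale invariant, so in the proofs we take $\mu=1$. We may also assume
that $\ker\Sigma=\{0\}$. Define $\mathsf X:\HH\to\R^n$ by
$\mathsf Xu=n^{-1/2}(\la X_j,u\ra)_{j\le n}$, so that $\hat\Sigma=\mathsf X^*\mathsf X$. Let $\Xi$
and $Z$ be the restrictions of $\mathsf X$ to $\ran P$ and $\ker P$. They are independent. In an
orthonormal basis of $\ran P$, the operator $\Xi$ is an $n\times m$ matrix with i.i.d.\
$\mathcal N(0,1/n)$ entries. The Gram matrix
$$
K:=\mathsf X\mathsf X^*=W+\Xi\Xi^T,\qquad W:=ZZ^*,
$$
has the same nonzero eigenvalues as $\hat\Sigma$. Let $\Sigma_0$ be the restriction of $\Sigma$
to $\ker P$, and put
$$
A:=\Sigma_0(I-\Sigma_0)^{-1},\qquad \Lambda:=2/\bar g\ge2,\qquad
\eps:=1-\kappa,\qquad\lambda:=1+\trn A .
$$
Then $\|A\|\le\Lambda$, $\trn A^2=\kappa$ and $\lambda=\eps+\rho$. If $\eps>0$, then
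$\alpha=\eps/\lambda$ and $N=4n\eps^3/\Lambda^2$. The operator $A$ has exactly $k$ negative
eigenvalues, all below $-1$. In particular $k\le n\kappa$, so $m\le N$ implies $k+m\le n$.

For an $n\times p$ matrix $B$, write $\cB=\begin{pmatrix}0&B\\B^T&0\end{pmatrix}$. Let $E_1,E_2$
be the projectors on the two blocks of $\R^{n+p}$, and let $\bar b:=3-b$. Define
$$
\cS[U]:=\trn(E_2U)E_1+\trn(E_1U)E_2,\qquad\cO[U]:=E_1U^TE_2+E_2U^TE_1 .
$$
The map $\cO$ is a contraction for $\|\cdot\|$ and for $\|\cdot\|_2$. If $B$ has i.i.d.\
$\mathcal N(0,1/n)$ entries, a direct computation gives
\begin{equation}\label{eq:cov}
\E\,\cB U\cB=\cS[U]+n^{-1}\cO[U],\qquad\E|\tr(U\cB)|^2\le2n^{-1}\|U\|_2^2
\end{equation}
for every real or complex matrix $U$.

\section{Bounds on the Resolvent of the Gram Matrix}\label{sec:res}

In this section $\mu=1$, $\kappa<1$ and $G:=(\lambda-W)^{-1}$.

\begin{proposition}\label{prop:res}
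There are absolute constants $c>0$ and $C_0\ge1$ with the following property. Let
$\ell:=C_0\Lambda/\eps^2$, $1\le t\le cN$ and $v\in\ker P$. With probability at least $1-e^{-t}$,
the matrix $W$ has exactly $k$ eigenvalues above $\lambda$, and
\begin{gather}
\|G\|\le\ell,\qquad|\trn G-1|\lesssim\frac{\ell\sqrt t}n,\qquad
|\eps\trn G^2-1|\lesssim\frac{\sqrt t}N,\label{eq:P1}\\
\|GZ\|_2^2=\frac{n\rho}\eps\bigl(1+O(\sqrt{t/N})\bigr),\qquad
\|GZv\|^2=n\nu^2(v)\bigl(1+O(\sqrt{t/N})\bigr),\label{eq:P2}\\
\|GZv-ZC_rv\|\lesssim\sqrt n\,\nu(v)\bigl(\sqrt\kappa+\sqrt{t/N}\bigr).\label{eq:P3}
\end{gather}
\end{proposition}

\begin{proof}
Assume first that $p:=\dim\ker P$ is finite.

\medskip\noindent{\it Step 1. The flow.}
Let $B_s$, $0\le s\le1$, be an $n\times p$ matrix of independent Brownian motions of variance
$s/n$, and realize $Z$ as $B_1\Sigma_0^{1/2}$. Put
$$
M:=\begin{pmatrix}I_n&0\\0&A\end{pmatrix},\qquad
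H_s:=M^{-1}+s\,\cS[M]+\cB_s,\qquad R_s:=H_s^{-1}.
$$
Since $\cS[M]=(\lambda-1)E_1+E_2$ and $A^{-1}+I=\Sigma_0^{-1}$, we have
$H_1=\begin{pmatrix}\lambda&B_1\\B_1^T&\Sigma_0^{-1}\end{pmatrix}$. By the Schur complement
formula, the two upper blocks of $R_1$ are $G$ and $-GB_1\Sigma_0$. Moreover, the number of
negative eigenvalues of $H_1$ is the number of eigenvalues of $W$ above $\lambda$. The matrix
$H_0$ has $k$ negative eigenvalues. So the claim about the eigenvalues of $W$ follows once $H_s$
is shown to be invertible for all $s\le1$.

As long as $H_s$ is invertible, It\^o's formula and \eqref{eq:cov} give
\begin{equation}\label{eq:dR}
dR=-R\,d\cB\,R+R\Delta R\,ds,\qquad\Delta:=\cS[R-M]+n^{-1}\cO[R].
\end{equation}
We follow three arrays, with indices in $\{1,2\}$ and Euclidean norm $|\cdot|$:
$$
x_a:=\trn E_a(R-M),\qquad T_{ab}:=\trn(RE_aRE_b),\qquad S_{abc}:=\trn(RE_aRE_bRE_c).
$$
The matrix $T$ is symmetric with nonnegative entries. Let
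$J=\begin{pmatrix}0&1\\1&0\end{pmatrix}$. The solution of $\dot{\bar T}=\bar TJ\bar T$ with
$\bar T_0=T_0$ is
$$
\bar T_s=\frac1{1-s^2\kappa}\begin{pmatrix}1&s\kappa\\s\kappa&\kappa\end{pmatrix}.
$$
Define
$$
\eps_s:=1-s+\eps,\qquad\vartheta_s:=\frac1{\eps_s}+\frac{8\eps}{\eps_s^2},\qquad
\phi_s:=\exp\Bigl(-\int_0^s\vartheta\Bigr).
$$
Then $\phi_s\asymp\eps_s\asymp1/\vartheta_s$, and $\int_0^1\eps_s^{-j}ds\le\eps^{1-j}/(j-1)$ for
$j>1$. The row sums of $\bar T_s$ are at most $1/u$, where $u=1-s+\eps s^2/(1+s)$. Since
$u\ge\eps_s/6$ and $\eps_s-u\le\eps$, they are at most $\eps_s^{-1}+6\eps\eps_s^{-2}$.

Fix an absolute constant $h_0\ge2$ such that $h_s:=h_0\phi_s$ satisfies $h_s\vartheta_s\ge30$.
Put $\ell_s:=24h_0\Lambda/\phi_s^2\asymp\Lambda/\eps_s^2$. The potential is
\begin{equation}\label{eq:D}
D_s:=\max_{0\le y<1/\|R_s\|}\bigl(y-h_s\Psi(y)\bigr),\qquad
\Psi(y):=\trn\frac{y^3R_s^4}{I-y^2R_s^2}=\sum_{j=4,6,\dots}y^{j-1}\trn R_s^j .
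\end{equation}
The derivative $\Psi'$ increases from $0$ to $\infty$, and $\Psi(y)\le y\Psi'(y)/3$. Hence the
maximizer $y$ is unique, and it satisfies
\begin{equation}\label{eq:y}
h\Psi'(y)=1,\qquad h\Psi(y)\le y/3,\qquad 2y/3\le D\le y<1/\|R\| .
\end{equation}
At $s=0$ we have $\|R_0\|\le\Lambda$ and $\trn R_0^2\le2$. Testing with $y=1/(2h_0\Lambda)$ gives
$D_0\ge1/(4h_0\Lambda)$, that is, $\ell_0D_0\ge6$. Also $|S_0|\le1+\Lambda\kappa\le2\Lambda$.

Let $\tau$ be the first time at which one of the inequalities
\begin{equation}\label{eq:stop}
\ell_sD_s>1,\qquad\phi_s|x_s|<C_1\frac{\Lambda\sqrt t}{n\eps},\qquad
|T_s-\bar T_s|<\frac\eps{\eps_s^2},\qquad\phi_s^3|S_s|<4\Lambda
\end{equation}
fails, or $\tau=1$ if there is no such time. The absolute constant $C_1$ is chosen below. For
$s\le\tau$ the matrix $H_s$ is invertible and $\|R_s\|\le\ell_s$, by \eqref{eq:y}. The row sums
of $T_s$ are at most $\vartheta_s$, so $\|T_s\|\le\vartheta_s$ and $\trn R_s^2\le2\vartheta_s$.
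Finally, with a constant that depends on $C_1$,
\begin{equation}\label{eq:beta}
\ell_s\|\Delta_s\|+\frac{\ell_s^2}n\lesssim\beta_s:=\frac{\Lambda^2\sqrt t}{n\eps\eps_s^3},
\qquad\int_0^1\beta\lesssim\frac{\sqrt t}N,\qquad
\int_0^1\frac{\ell_s^2}n\,ds\lesssim\frac1N .
\end{equation}

\medskip\noindent{\it Step 2. The traces.}
Apply It\^o's formula to the normalized trace of a product with $j$ factors $R$. Each factor
contributes a drift term in which it is replaced by $R\Delta R$. Each pair of factors
contributes a term
\begin{equation}\label{eq:pair}
\trn(U\,d\cB\,U'\,d\cB)=\Bigl(\sum_b\trn(E_bU)\trn(E_{\bar b}U')
+\frac1n\trn(U\cO[U'])\Bigr)ds,
\end{equation}
where $U$ and $U'$ together contain $j+2$ factors $R$. We keep the sum over $b$ in
\eqref{eq:pair} and, for $j=1$, the part $\cS[R-M]$ of $\Delta$. In all other terms we bound two
factors $R$ in the Hilbert--Schmidt norm and the rest in the operator norm. For $s\le\tau$ this
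gives
\begin{align*}
dx&=\bigl(TJx+O(\ell_s\vartheta_s/n)\bigr)ds+d\mathcal M^{(1)},\\
dT&=\bigl(TJT+O(\beta_s\vartheta_s)\bigr)ds+d\mathcal M^{(2)},\\
dS&=\bigl(\mathcal LS+O(\ell_s\beta_s\vartheta_s)\bigr)ds+d\mathcal M^{(3)}.
\end{align*}
Here $\mathcal L$ is the sum of the actions of $TJ$ on the three indices of $S$, so
$\|\mathcal L\|\le3\vartheta_s$. By \eqref{eq:cov}, the covariance rate of the martingale
$\mathcal M^{(j)}$ has trace $O(\ell_s^{2j}\vartheta_s/n^2)$. Note also that
$$
|TJT-\bar TJ\bar T|=|TJ(T-\bar T)+(T-\bar T)J\bar T|\le2\vartheta_s|T-\bar T| .
$$
Since $\dot\phi=-\vartheta\phi$, the linear part of the drift of each of the processes $\phi x$,
$\phi^2(T-\bar T)$ and $\phi^3S$ has a nonpositive inner product with the process itself. So
Lemma \ref{lem:mart} applies to them, with $(f_s,\,g_s=g'_s)$ equal, up to constants, to
$$
\Bigl(\frac\Lambda{n\eps_s^2},\ \frac{\Lambda^2}{n^2\eps_s^3}\Bigr),\qquad
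\Bigl(\eps_s\beta_s,\ \frac{\Lambda^4}{n^2\eps_s^5}\Bigr),\qquad
\Bigl(\Lambda\beta_s,\ \frac{\Lambda^6}{n^2\eps_s^7}\Bigr),
$$
respectively. With probability $1-O(e^{-t})$, for all $s\le\tau$,
\begin{equation}\label{eq:impr}
\phi_s|x_s|\lesssim\frac{\Lambda\sqrt t}{n\eps},\qquad
\phi_s^2|T_s-\bar T_s|\lesssim\frac{\eps\sqrt t}N,\qquad
\phi_s^3|S_s|\le2\Lambda+O\Bigl(\frac{\Lambda\sqrt t}N\Bigr).
\end{equation}
The constant in the first bound does not depend on $C_1$, and we fix $C_1$ larger than it. If
$c$ is small, then the last three inequalities in \eqref{eq:stop} still hold at time $\tau$ on
this event.

\medskip\noindent{\it Step 3. The potential.}
Since $\Psi''(y)>0$ at the maximizer, $D$ is a smooth function of $(s,H)$. Its first derivatives
are those of $y-h_s\Psi(y)$ with $y$ held fixed. Its Hessian in $H$ dominates the Hessian with
$y$ held fixed, because $D$ is a maximum. Therefore a lower bound on $dD$ is obtained by
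applying It\^o's formula with $y$ fixed.

Put $\pi_j:=\trn R^j$ and $\pi_j^b:=\trn(E_bR^j)$. By \eqref{eq:dR} and \eqref{eq:pair},
$$
d\pi_j=-j\trn\bigl(R^{j+1}(d\cB-\Delta\,ds)\bigr)
+j\sum_{\substack{i+i'=j+2\\ i,i'\ge2}}
\Bigl(\pi_i^1\pi_{i'}^2+\frac1{2n}\trn(R^i\cO[R^{i'}])\Bigr)ds .
$$
For even $j$, H\"older's inequality for Schatten norms gives
$|\trn(R^i\cO[R^{i'}])|\le2\pi_{j+2}$. Define
$$
\Psi_b:=\sum_{j=4,6,\dots}y^{j-1}\pi_j^b,\qquad
\Omega_b:=\sum_{j=3,5,\dots}y^{j-1}\pi_j^b,\qquad
U:=\frac hn\sum_{j=4,6,\dots}jy^{j-1}R^{j+1}.
$$
Multiply the equation for $\pi_j$ by $-hy^{j-1}$, sum over $j$, and use $\dot h=-\vartheta h$.
With primes denoting derivatives in $y$, we get
\begin{equation}\label{eq:dD}
\begin{gathered}
dD\ge\tr\bigl(U(d\cB-\Delta\,ds)\bigr)+\Bigl(\vartheta h\Psi-h\Phi'-\frac hn\Psi''\Bigr)ds,\\
\Phi:=y\pi_2^1\Psi_2+y\pi_2^2\Psi_1+\Psi_1\Psi_2+\Omega_1\Omega_2 .
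\end{gathered}
\end{equation}
We bound the terms at a time $s\le\tau$ at which $\ell_sD_s\le2$.

First, $y\|R\|<1$ and \eqref{eq:y} give
$\|U\|_1\le h\sum_jjy^{j-2}\pi_j\le\frac43h\Psi'=\frac43$.

Second, $y\le3/\ell_s$ and $|\pi_3^b|\le2|S|\le8\Lambda/\phi_s^3$, so $y|\pi_3^b|\le1/h$. For odd
$j\ge5$ we have $y|\pi_j^b|\le\pi_{j-1}^b$. Hence
$$
|\Omega_b|\le y^2|\pi_3^b|+\Psi\le\frac{4y}{3h},\qquad
|\Omega_b'|\le2y|\pi_3^b|+\frac43\Psi'\le\frac{10}{3h}.
$$
The functions $\Psi_b,\Psi_b'$ are nonnegative and sum over $b$ to $\Psi,\Psi'$. Also
$\pi_2^b\le\vartheta$, since $\pi_2^b$ is a row sum of $T$. Thus
$$
h\Phi'\le\vartheta(h\Psi+y)+\frac y{3h}+\frac{80y}{9h}
\le\vartheta h\Psi+\frac43\vartheta y\le\vartheta h\Psi+2\vartheta D,
$$
where we used $h\vartheta\ge30$ and \eqref{eq:y}.

Third, an eigenvalue $\xi$ of $R$ contributes to $n\Psi'$ and to $n\Psi''$ the amounts
$$
\frac{y^2\xi^4(3-y^2\xi^2)}{(1-y^2\xi^2)^2}\qquad\text{and}\qquad
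\frac{y\xi^4(6+2y^2\xi^2)}{(1-y^2\xi^2)^3}.
$$
The first amount is at most $n/h$, which forces $(1-y^2\xi^2)^{-1}\le2+y\sqrt{2n/h}$. The second
is at most $4y^{-1}(1-y^2\xi^2)^{-1}$ times the first. Since $y\ge D\ge1/\ell_s$, it follows that
$$
\frac hn\Psi''\le\frac4{ny}\Bigl(2+y\sqrt{2n/h}\Bigr)\lesssim\frac{\ell_s}n+\frac1{\sqrt{nh}} .
$$

Insert these bounds in \eqref{eq:dD} and use $\dot\ell_s=2\vartheta_s\ell_s$. Whenever
$\ell_sD_s\le2$,
$$
d(\ell_sD_s)\ge\ell_s\tr(U\,d\cB)-O\Bigl(\beta_s+\frac{\Lambda}{\sqrt n\,\eps_s^{5/2}}\Bigr)ds .
$$
The drift term on the right has integral $O(\sqrt{t/N})$ over $[0,1]$. The bound
$\|U\|_1\le4/3$ holds for all $s\le\tau$. So, by \eqref{eq:cov} and \eqref{eq:beta}, the
martingale $\int\ell_s\tr(U\,d\cB)$ has quadratic variation $O(1/N)$, and with probability
$1-O(e^{-t})$ it is $O(\sqrt{t/N})$ uniformly in $s\le\tau$. If $\ell_\tau D_\tau=1$, then the
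process $\ell_sD_s$ has decreased by $1$ since its last visit to $2$. For small $c$ this is
impossible on the above event.

Thus, with probability $1-O(e^{-t})$, we have $\tau=1$, and \eqref{eq:stop} and \eqref{eq:impr}
hold on $[0,1]$. At $s=1$ we have $\trn G=1+x_1$, $\trn G^2=T_{11}$ and $\bar T_{11}=1/\eps$. This
proves the claim about the eigenvalues of $W$ and \eqref{eq:P1}. From now on we also stop all
processes if \eqref{eq:impr} fails.

\medskip\noindent{\it Step 4. Proof of \eqref{eq:P2}.}
Let $w$ be a fixed nonzero matrix with $p$ rows, extended by $n$ zero rows on top. Put
$\omega:=\|Aw\|_2$, $\psi_s:=R_sw$ and $q_b:=\|E_b\psi\|_2^2$. By \eqref{eq:dR}, \eqref{eq:cov}
and \eqref{eq:beta},
$$
dq=\bigl(TJq+O(\beta_s|q|)\bigr)ds+d\mathcal M,
$$
where the covariance rate of $\mathcal M$ has trace $O(\ell_s^2|q|^2/n)$. The solution of
$\dot{\bar q}=\bar TJ\bar q$ with $\bar q_0=q_0$ is $\bar q_s=\omega^2(1-s^2\kappa)^{-1}(s,1)^T$.
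Stop also when $\phi|q-\bar q|$ reaches $\omega^2$. Until then $\phi|q|\lesssim\omega^2$. Write
$$
TJq-\bar TJ\bar q=TJ(q-\bar q)+(T-\bar T)J\bar q .
$$
By \eqref{eq:impr}, Lemma \ref{lem:mart} applies to $\phi(q-\bar q)$ with
$$
f_s\asymp\omega^2\Bigl(\beta_s+\frac{\eps\sqrt t}{N\eps_s^2}\Bigr),\qquad
g_s=g_s'\asymp\frac{\omega^4\ell_s^2}n .
$$
It gives $\phi|q-\bar q|\lesssim\omega^2\sqrt{t/N}$. So the additional stopping does not occur,
and at $s=1$
$$
\|GB_1\Sigma_0w\|_2^2=\frac{\omega^2}\eps\bigl(1+O(\sqrt{t/N})\bigr).
$$
The choices $w=\Sigma_0^{-1/2}$ and $w=\Sigma_0^{-1/2}v$ have $\omega^2=n\rho$ and
$\omega^2=\la Vv,v\ra$. They give \eqref{eq:P2}.

\medskip\noindent{\it Step 5. Proof of \eqref{eq:P3}.}
Keep $w=\Sigma_0^{-1/2}v$. If $\kappa>1/2$, then \eqref{eq:P3} follows from \eqref{eq:P2} and the
triangle inequality, because $n\|ZC_rv\|^2/\omega^2$ has the $\chi^2_n$ distribution and $t\le n$.
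Let $\kappa\le1/2$. Then $\phi_s\asymp1$, $\ell_s^2/n\asymp1/N$ and $\|\psi_s\|\lesssim\omega$.
The process $z_s:=\psi_s-Mw+M\cB_sMw$ starts at $0$. Its upper block at time $1$ is
$ZC_rv-GZv$, and
$$
dz=-(R-M)\,d\cB\,\psi-M\,d\cB\,(\psi-Mw)+R\Delta\psi\,ds .
$$
By \eqref{eq:impr},
$$
\trn(R-M)^2\le(T_{11}-1-2x_1)+2T_{12}+2(T_{22}+\kappa)\lesssim\kappa+\sqrt t/N .
$$
The two blocks of $\psi-Mw$ are $E_1\psi$ and $E_2z$. So the covariance rate of the second term
in $dz$ has trace $\|E_2z\|^2+\kappa\|E_1\psi\|^2$. Altogether, the covariance rate $Q$ of $z$
satisfies
$$
\tr Q\le2\|z\|^2+O\bigl(\omega^2(\kappa+t/N)\bigr),\qquad\|Q\|\lesssim\omega^2/N,
$$
and the drift of $z$ is $O(\beta_s\omega)$. Lemma \ref{lem:mart}, applied to $e^{-s}z_s$, gives
$\|z_1\|\lesssim\omega(\sqrt\kappa+\sqrt{t/N})$. This is \eqref{eq:P3}.

\medskip\noindent{\it Step 6. Infinite dimension.}
Apply the above to the first $p\ge k$ eigendirections of $\Sigma_0$, with the same $\Lambda$. As
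$p\to\infty$, the truncated operators converge a.s.\ to $Z$ in the Hilbert--Schmidt norm, and the
parameters converge to $\lambda,\kappa,\rho,\nu(v)$. With probability at least $1-e^{-t}$ the
conclusions hold for infinitely many $p$. Since they include a uniform bound on $\|G\|$, they
pass to the limit.
\end{proof}

\section{Concentration Bounds for Bilinear Forms}\label{sec:main}

The following theorem describes all the blocks of $\hat P$ in the decomposition
$\HH=\ran P\oplus\ker P$.

\begin{theorem}\label{th:main}
There are absolute constants $c,C>0$ such that the following holds. Suppose that $\kappa<1$,
$t\ge1$ and $m+t\le cN$, and put $\delta:=\sqrt{(m+t)/N}$. For every $v\in\ker P$ there is a
standard normal vector $\zeta=\zeta(v)$ in $\ran P$, which is a function of the data and does not
depend on $t$, such that for every $u\in\ran P$, with probability at least $1-e^{-t}$,
\begin{align}
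\|P\hat PP-\alpha P\|&\le C\alpha\,\delta\bigl(\sqrt{1-\alpha}+\delta\bigr),\label{eq:T1}\\
\bigl|\la\hat Pu,v\ra-\alpha\nu(v)\la\zeta,u\ra\bigr|
&\le C\alpha\nu(v)\,\delta\sqrt t\,\|u\|,\label{eq:T2}\\
\bigl|\la\hat Pv,v\ra-\alpha\nu^2(v)\|\zeta\|^2\bigr|
&\le C\alpha\nu^2(v)\,\delta\,(m+t),\label{eq:T3}\\
\bigl|\la(\hat P-\alpha L_r)u,v\ra\bigr|
&\le C\alpha\nu(v)\bigl(\sqrt\kappa+\delta\bigr)\sqrt t\,\|u\|.\label{eq:T4}
\end{align}
\end{theorem}

\begin{remark}
Each of $\kappa$, $\rho$ and $m\mu^2/(n\bar g^2)$ is at most
$\|\Sigma\|^2{\bf r}(\Sigma)/(n\bar g^2)$. So, up to the value of a constant, the hypothesis of
\eqref{eq:KL} implies ours. Suppose that $\kappa+\rho\le1/2$ and that $m$ is bounded. Since
$\|V\|\le2\mu^2/\bar g^2$, Theorems \ref{th:main} and \ref{th:bias} give, for all $u,v\in\HH$ and
with constants depending on $m$,
$$
|\la(\hat P-\E\hat P-L_r)u,v\ra|\lesssim\frac\mu{\bar g}
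\Bigl(\sqrt{\kappa+\rho}+\frac\mu{\bar g}\sqrt{\frac tn}\Bigr)\sqrt{\frac tn}\,\|u\|\|v\|
$$
with probability at least $1-e^{-t}$. This sharpens \eqref{eq:KL}. When $m$ is large,
\eqref{eq:T4} still sharpens \eqref{eq:KL} on the off-diagonal block. The bounds \eqref{eq:T1} and
\eqref{eq:T3} include the bias, and for large $m$ they do not supersede \eqref{eq:KL} on the
diagonal blocks.
\end{remark}

\begin{remark}
The variance of $\la L_ru,v\ra$ is $(1-\kappa)\nu^2(v)\|u\|^2$. By \eqref{eq:T2} and
\eqref{eq:T4}, when $m/N\to0$ the form $\alpha\la L_ru,v\ra$ is the leading term of
$\la\hat Pu,v\ra$ if and only if $\kappa\to0$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:main}]
We work on the event of Proposition \ref{prop:res} and use the independence of $\Xi$ and $Z$.
Note that $\delta\asymp\ell\sqrt{\eps(m+t)/n}$ and $\lambda\ell\ge\eps\ell\ge2$, and that
$\delta\le\sqrt c$ is as small as we wish. Let
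$$
F:=GWG=\lambda G^2-G .
$$
Then $F\succeq0$, $\|F\|\le2\lambda\ell^2$ and $\trn F=(\rho/\eps)(1+O(\delta))$. Also
$\|G\|_2^2\lesssim n/\eps$ and $\|F\|_2^2\le\|F\|\tr F$. Apply \eqref{eq:HW} to $G$, $G^2$ and
$F$, conditionally on $Z$. Since $\lambda/\eps=1/\alpha$ and $\rho/\lambda=1-\alpha$, we get
\begin{equation}\label{eq:Q}
\|\Xi^TG\Xi-I\|\lesssim\frac\delta{\ell\eps},\qquad
\|\eps\,\Xi^TG^2\Xi-I\|\lesssim\delta,\qquad
\Bigl\|\Xi^TF\Xi-\frac\rho\eps I\Bigr\|\lesssim\frac{\delta(\sqrt{1-\alpha}+\delta)}\alpha .
\end{equation}

\medskip\noindent{\it The eigenvalues.}
For $|y|\le1/(2\ell)$ let $G_y:=(\lambda+y-W)^{-1}$. Then $G_y=G-yGG_y$ and
$GG_y\succeq\frac23G^2$. Let $y_0:=C_2\delta/\ell$ with a large absolute constant $C_2$. By
\eqref{eq:Q},
$$
\Xi^TG_{y_0}\Xi\prec I\prec\Xi^TG_{-y_0}\Xi .
$$
Compute the inertia of $\begin{pmatrix}\lambda+y-W&\Xi\\\Xi^T&I\end{pmatrix}$ from each of its two
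Schur complements. This shows that the number of eigenvalues of $K$ above $\lambda+y$ is $k$ plus
the number of negative eigenvalues of $I-\Xi^TG_y\Xi$. Hence
\begin{equation}\label{eq:eig}
|\hat\lambda_i-\lambda|\le y_0,\qquad k<i\le k+m .
\end{equation}
These eigenvalues are positive, and they are the only eigenvalues of $K$ in this interval.

\medskip\noindent{\it The eigenvectors.}
Let the columns of the $n\times m$ matrix $U$ be the corresponding orthonormal eigenvectors of
$K$. Then $KU=U(\lambda-\mathsf D)$, where $\mathsf D$ is diagonal and $\|\mathsf D\|\le y_0$. With
$\Theta:=\Xi^TU$, this equation reads
$$
U=G\Xi\Theta+GU\mathsf D .
$$
The last term is $O(\delta)$, so the singular values of $G\Xi\Theta$ are of order $1$. By
\eqref{eq:Q}, those of $G\Xi$ are of order $\eps^{-1/2}$. So $\Theta$ is invertible and has a
bounded condition number. Put $\Gamma:=\Theta\mathsf D\Theta^{-1}$. Then
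$\ell\|\Gamma\|\lesssim\delta$, and iteration gives
$U\Theta^{-1}=\sum_{j\ge0}G^{j+1}\Xi\Gamma^j$.

The range of $\hat P$ is the range of $\mathsf X^*U\Theta^{-1}$. This is the graph of the operator
$$
Y:=Z^*U\Theta^{-1}=\sum_{j\ge0}Z^*G^{j+1}\Xi\Gamma^j:\ \ran P\to\ker P .
$$
Consequently, with $\Pi:=(I+Y^*Y)^{-1}$ on $\ran P$,
\begin{equation}\label{eq:graph}
P\hat PP=\Pi,\qquad P\hat Pv=\Pi Y^*v,\qquad\la\hat Pv,v\ra=\la\Pi Y^*v,Y^*v\ra .
\end{equation}

Let $Y_0:=Z^*G\Xi$, so that $Y_0^*Y_0=\Xi^TF\Xi$. Since $F\succeq0$ commutes with $G$, we have
$\|Z^*G^{j+1}\Xi\|\le\ell^j\|Y_0\|$. Therefore $\|Y-Y_0\|\lesssim\delta\|Y_0\|$. By \eqref{eq:Q},
$\alpha\|Y_0\|^2\lesssim1-\alpha+\delta$. Using \eqref{eq:Q} again and $1+\rho/\eps=1/\alpha$, we
get
$$
\|\alpha(I+Y^*Y)-I\|\lesssim\delta(\sqrt{1-\alpha}+\delta).
$$
Inversion gives \eqref{eq:T1}.

\medskip\noindent{\it The remaining blocks.}
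Let $v\ne0$, $\nu:=\nu(v)$, $f:=GZv$ and $\zeta:=\sqrt n\,\Xi^Tf/\|f\|$. If $f$ is undefined or
zero, replace $f/\|f\|$ by a fixed unit vector. Given $Z$, the vector $\zeta$ is standard normal.
Given $Z$, each $\Xi^TG^jf$ is also Gaussian. By a union bound, with probability $1-O(e^{-t})$,
$$
\|\Xi^TG^jf\|\le\ell^j\|f\|\,\frac{\sqrt m+\sqrt{2(t+j)}}{\sqrt n}\qquad\text{for all }j\ge0 .
$$
Now $Y^*v=\sum_j(\Gamma^T)^j\Xi^TG^jf$, and $\|f\|=\sqrt n\,\nu(1+O(\delta))$ by \eqref{eq:P2}.
Hence
$$
\|\zeta\|\lesssim\sqrt{m+t},\qquad\|Y^*v-\nu\zeta\|\lesssim\nu\delta\sqrt{m+t}.
$$
Together with \eqref{eq:graph} and \eqref{eq:T1}, this proves \eqref{eq:T3}. It also shows that
$e:=P\hat Pv-\alpha\nu\zeta$ satisfies $\|e\|\lesssim\alpha\nu\delta\sqrt{m+t}$.

Let $\mathcal E$ be the intersection of the events used so far. For an orthogonal $m\times m$
matrix $O$, the substitution $\Xi\mapsto\Xi O$ preserves the law of the data and the event
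$\mathcal E$, and it maps $e$ to $O^Te$. So $e\mathbf 1_{\mathcal E}$ is rotationally invariant. By
concentration on the sphere, $|\la e,u\ra|\le\|e\|\|u\|\min(1,\sqrt{2t/m})$ on $\mathcal E$, outside
an event of probability $2e^{-t}$. Since $(m+t)\min(1,2t/m)\le3t$, this proves \eqref{eq:T2}.

Finally, $\la L_ru,v\ra=\la\Xi u,ZC_rv\ra$ and $\la\Xi u,f\ra=\nu\la\zeta,u\ra(1+O(\delta))$. Given
$Z$, the variable $\la\Xi u,f-ZC_rv\ra$ is centered normal. By \eqref{eq:P3}, its standard
deviation is $O(\nu(\sqrt\kappa+\delta)\|u\|)$. So \eqref{eq:T4} follows from \eqref{eq:T2}.
\end{proof}

\section{The Bias of the Empirical Projector}\label{sec:bias}

\begin{theorem}\label{th:bias}
Suppose that $\kappa<1$ and $m\le cN/2$, with $c$ as in Theorem \ref{th:main}. Then
$\E\hat P=\sum_sb_sP_s$, where
\begin{gather*}
|b_r-\alpha|\lesssim\alpha\Bigl(\sqrt{\frac{(1-\alpha)m}N}+\frac mN\Bigr)+e^{-cN/2},\\
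0\le b_s\lesssim\frac{\alpha m}{n(1-\kappa)}\,\frac{\mu\mu_s}{(\mu-\mu_s)^2}+e^{-cN/2},
\qquad s\ne r .
\end{gather*}
In particular, $\|\E\hat P-b_rP\|\lesssim m/N$.
\end{theorem}

\begin{remark}
By \eqref{eq:T3}, the first term in the bound on $b_s$ is also a lower bound, up to a constant,
when $m/N$ is small. So the order $m/n$ cannot be improved in general.
\end{remark}

\begin{proof}
Every orthogonal operator that commutes with $\Sigma$ preserves the law of the data, and hence
commutes with $\E\hat P$. Therefore $\E\hat P=\sum_sb_sP_s$, where $b_s=\E\la\hat Pv,v\ra$ for any
unit vector $v\in\ran P_s$. Integrate the tail bounds \eqref{eq:T1} and \eqref{eq:T3} over
$1\le t\le cN/2$, and use $0\preceq\hat P\preceq I$ on the remaining event. The last claim follows
from $\|V\|\le2\mu^2/\bar g^2$.
\end{proof}

\section{Asymptotic Normality and the Phase Transition}\label{sec:asymp}

In this section $n\to\infty$. The covariance $\Sigma$, the index $r$ and all test vectors may
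depend on $n$ in an arbitrary way. No convergence of the covariances is required.

\begin{theorem}\label{th:clt}
Suppose that $\kappa<1$ and $m/N\to0$. Let $d$ be fixed, let $u_1,\dots,u_d\in\ran P$ and
$v_1,\dots,v_d\in\ker P$, and suppose that
$\varsigma^2:=\sum_{i,j}\la u_i,u_j\ra\la Vv_i,v_j\ra>0$. Then
$$
\frac{\sqrt{n(1-\kappa)}}{\alpha\,\varsigma}\sum_{i=1}^d\la\hat Pu_i,v_i\ra
\longrightarrow\mathcal N(0,1)\quad\text{in distribution.}
$$
\end{theorem}

By the Cram\'er--Wold device, this gives the joint normality of any finite family of such forms.

\begin{proof}
By bilinearity we may assume that the $u_i$ are orthonormal. Then the vectors $\Xi u_i$ are
independent. So the variables $\la\zeta(v_i),u_i\ra$ constructed in the proof of Theorem
\ref{th:main} are independent standard normal. Apply \eqref{eq:T2}.
\end{proof}

The next result shows that the condition $\kappa<1$ cannot be relaxed, whatever the shape of
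the spectrum.

\begin{theorem}\label{th:phase}
Suppose that $m$ is bounded, $k+m\le n/2$ and $n\bar g^2/\mu^2\to\infty$. Then
$$
\|P\hat PP-\alpha P\|\to0\quad\text{in probability.}
$$
In particular, $P\hat PP\to0$ in probability if $\liminf\kappa\ge1$, and $\|\hat P-P\|\to0$ in
probability if and only if $\rho\to0$.
\end{theorem}

\begin{proof}
Take $\mu=1$. The eigenvalues $\mu_s\ge10$ contribute at most $50/81$ to $\kappa$. The other
eigenvalues contribute at most $10\rho$. Hence
\begin{equation}\label{eq:krho}
\kappa\le50/81+10\rho .
\end{equation}
Thus $\alpha\to1$ if and only if $\rho\to0$. Since $\|\hat P-P\|^2=\|P-P\hat PP\|$, the criterion
for consistency follows from the first claim.

To prove the first claim, we pass to subsequences. If $\limsup\kappa<1$, it follows from
\eqref{eq:T1}. So assume that $\liminf\kappa\ge1$. Then $\alpha\to0$ by \eqref{eq:krho}. Let
$\theta$ be a unit vector in $\ran P$, and let $\hat\theta$ be a unit eigenvector of $\hat\Sigma$
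with eigenvalue $\hat\lambda=\hat\lambda_i$, where $k<i\le k+m$. As $m$ is bounded, it suffices to
show that $\la\hat\theta,\theta\ra\to0$ in probability. Suppose instead that
$\mathbb P\{|\la\hat\theta,\theta\ra|\ge c_0\}\ge c_0>0$ along a subsequence. In the rest of the
proof the constants may depend on $c_0$. The positive sample eigenvalues are a.s.\ simple. So, by
truncating $\Sigma$ far enough for each $n$, we may assume that $p=\dim\HH$ is finite.

Write $\Sigma={\rm diag}(\sigma_j)$ and $\mathsf X=B\Sigma^{1/2}$, where $B$ has i.i.d.\
$\mathcal N(0,1/n)$ entries. Let the index $j=0$ correspond to $\theta$, and let $\xi$ be the
corresponding column of $B$. Choose $\eta>0$ with $\eta\sqrt n\to\infty$ and $\eta\Lambda\to0$, and
put
$$
H(x):=\begin{pmatrix}x&B\\B^T&\Sigma^{-1}\end{pmatrix},\qquad
\cR(x):=(H(x)+{\rm i}\eta)^{-1},\qquad x\in\R .
$$
The matrix $\cR$ is symmetric. For every coordinate vector $e_j$ of $\R^{n+p}$ we have
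$\eta\|\cR e_j\|^2=-\im\cR_{jj}$.

\medskip\noindent{\it Step 1. A null vector.}
Let $y$ be a unit eigenvector of $K$ with eigenvalue $\hat\lambda$. Then
$|\la\xi,y\ra|=\hat\lambda^{1/2}|\la\hat\theta,\theta\ra|$. Split $B$ and $\Sigma$ into the parts
with $\sigma_j\ge1$ and $\sigma_j<1$, marked by $+$ and $-$, and let $W_-:=B_-\Sigma_-B_-^T$. With
probability $1-o(1)$ we have $\|\xi\|\le2$ and $B_+^TB_+\succeq I/16$, and \eqref{eq:Gordon} holds
for $\Sigma_-^{1/2}B_-^T$. Since $K\succeq B_+B_+^T$, this gives $\hat\lambda\ge1/16$.

Therefore, with probability at least $c_0/2$, we also have $\hat\lambda\le4/c_0^2$ and
$|\la\xi,y\ra|\ge c_0/4$. On this event the smallest eigenvalue of $W_-$ is bounded, because
$W_-\preceq K$. By \eqref{eq:Gordon}, $\|W_-\|\lesssim1$. Moreover,
$\|\Sigma_-B_-^Ty\|^2\le\hat\lambda$, and the identity $B_+\Sigma_+B_+^Ty=(\hat\lambda-W_-)y$ gives
$\|\Sigma_+B_+^Ty\|\lesssim1$. Thus $\psi:=(y,-\Sigma B^Ty)$ satisfies
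$$
H(\hat\lambda)\psi=0,\qquad\|\psi\|\lesssim1,\qquad|\psi_0|\gtrsim1 .
$$

\medskip\noindent{\it Step 2. A nonrandom spectral parameter.}
Let $\mathcal I(x):=\eta^2\|\cR(x)e_0\|^2\in[0,1]$. If $|x-\hat\lambda|\le\eta$, then
$$
|\psi_0|=|e_0^T\cR(x)(H(x)+{\rm i}\eta)\psi|\le2\eta\|\cR(x)e_0\|\,\|\psi\| ,
$$
so $\mathcal I(x)\gtrsim1$ on the event of Step 1. Hence
$\int_0^{x_0}\E\mathcal I^2\,dx\gtrsim\eta$ with $x_0:=4/c_0^2+1$.

On the other hand, the Schur complement formula gives
$(1+{\rm i}\eta)^2\cR_{00}=1+{\rm i}\eta+\varphi(x)$, where
$$
\varphi(x):=\xi^T\bigl(x+{\rm i}\eta-B(\Sigma^{-1}+{\rm i}\eta)^{-1}B^T\bigr)^{-1}\xi .
$$
The function $\varphi$ is analytic for $\im x>-\eta$, has negative imaginary part there, and
behaves like $\|\xi\|^2/x$ at infinity. So $\int_\R|\im\varphi|\,dx=\pi\|\xi\|^2$. Since
$|\cR_{00}|\le1/\eta$, we get $\mathcal I\le\eta(|\im\varphi|+4)$, and hence
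$\int_0^{x_0}\E\mathcal I\,dx\lesssim\eta$.

The Gaussian Poincar\'e inequality and \eqref{eq:cov} give
\begin{equation}\label{eq:poinc}
\Var\cR_{jj}\le\frac2n\E\|\cR e_j\|^4,\qquad
\Var\trn(E_b\cR)\le\frac2{n^3\eta^2}\E\|\cR E_b\|_2^2 .
\end{equation}
In particular, $\Var\mathcal I\le2(n\eta^2)^{-1}\E\mathcal I^2$, so
$\E\mathcal I^2\le2(\E\mathcal I)^2$ for large $n$. Comparing the two integrals, we find a
nonrandom $x=x_n$ with $\E\mathcal I(x)\gtrsim1$. Fix this $x$.

\medskip\noindent{\it Step 3. Integration by parts.}
Put $\gamma_b:=\E\trn(E_b\cR)$ and $I_j:=\E\|\cR e_j\|^2$. Then $t_b:=-\im\gamma_b/\eta$ is $n^{-1}$
times the sum of the $I_j$ over the block $b$. For $j$ in the block $b$, let
$d_j:=H(x)_{jj}+{\rm i}\eta-\gamma_{\bar b}$, so that $\im d_j=\eta(1+t_{\bar b})$. Gaussian
integration by parts and \eqref{eq:cov} give $\E\cB\cR=-\E(\cS[\cR]+n^{-1}\cO[\cR])\cR$. Insert
this in $(H(x)+{\rm i}\eta)\cR=I$, and bound the covariance of $\trn(E_{\bar b}\cR)$ and $\cR_{jj}$
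by \eqref{eq:poinc}. We obtain
\begin{equation}\label{eq:stein}
d_j\,\E\cR_{jj}=1+\chi_j,\qquad
|\chi_j|\le\frac{I_j}n+\frac{2\eta}{(\eta\sqrt n)^3}\sqrt{t_{\bar b}I_j}.
\end{equation}
We use this identity three times.

For $j=0$ we have $I_0\asymp\eta^{-2}$ and $|\E\cR_{00}|\ge\eta I_0$. Hence
$\eta(1+t_1)\le|d_0|\lesssim\eta(1+\sqrt{t_1})$. It follows that $t_1\lesssim1$,
$|d_0|\lesssim\eta$ and $\gamma_1=1+O(\eta)$.

Next, let $j$ be in the second block with $\sigma_j\ne1$, and put $a_j:=\sigma_j/(1-\sigma_j)$.
Then $d_j=d_0+1/a_j$ and $|a_j|\le\Lambda$, so $|d_j|^{-1}=|a_j|(1+o(1))$ uniformly in $j$. Divide
\eqref{eq:stein} by $d_j$ and take imaginary parts. Since $\Lambda/(n\eta)\to0$, we get
$$
I_j\ge\frac{1+t_1}{|d_j|^2}-\frac{|\chi_j|}{\eta|d_j|}\ge(1+t_1)a_j^2-o(a_j^2+I_j),
$$
uniformly in $j$. Summation gives $t_2\ge(1-o(1))\kappa(1+t_1)\ge1+t_1-o(1)$.

Finally, $d_j$ does not depend on $j$ in the first block. Average \eqref{eq:stein} over this
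block, divide by $\gamma_1$ and take imaginary parts. This gives
$$
1+t_2\le\frac{t_1}{|\gamma_1|^2}+o(1)+o(\sqrt{t_2}).
$$
So $t_2$ is bounded and $t_2\le t_1-1+o(1)$. This contradicts the previous bound.
\end{proof}

\section{Linear Forms of an Eigenvector for a Simple Eigenvalue}\label{sec:simple}

Let $m=1$, $P=\theta\otimes\theta$ and $\hat P=\hat\theta\otimes\hat\theta$, where
$\la\hat\theta,\theta\ra\ge0$. Write $\hat\lambda=\hat\lambda_{k+1}$. With sums over
$i\in\{1,\dots,n\}\setminus\{k+1\}$, including any zero eigenvalues, define
$$
A_1:=\frac1n\sum_i\frac1{\hat\lambda-\hat\lambda_i},\qquad
A_2:=\frac1n\sum_i\frac{\hat\lambda_i}{(\hat\lambda-\hat\lambda_i)^2},\qquad
\hat\alpha:=\frac{A_1}{A_1+A_2},\qquad
\tilde\theta:=\frac{\hat\theta}{\sqrt{\hat\alpha}} .
$$
We set $\tilde\theta=\hat\theta$ if $\hat\alpha$ is not a positive number. Corrections of this kind,
built from the sample eigenvalues, appear in \cite{Mestre,LCPC,Agterberg}.

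\begin{theorem}\label{th:simple}
Under the assumptions of Theorem \ref{th:main} with $m=1$, for every $u\in\HH$ there is a standard
normal variable $\zeta$ such that, with probability at least $1-e^{-t}$,
$$
\bigl|\la\tilde\theta-\theta,u\ra-\nu(u)\zeta\bigr|\lesssim
\delta\sqrt t\,\nu(u)+\delta\bigl(\sqrt{1-\alpha}+\delta\bigr)|\la\theta,u\ra| .
$$
\end{theorem}

\begin{remark}
Suppose that $\mu/\bar g$ and $\|u\|$ are bounded and that $\kappa$ is bounded away from $1$. Then
$\la\tilde\theta,u\ra$ is a $\sqrt n$-consistent estimator of $\la\theta,u\ra$. This is so even if
${\bf r}(\Sigma)\gg n$ and $\la\hat\theta,\theta\ra\to0$. If also $\kappa+\rho\to0$ and
$\la Vu,u\ra$ is bounded away from zero, then the estimator is asymptotically normal with variance
$\la Vu,u\ra/n$. This is the efficient variance found in \cite{KLN}.
\end{remark}

\begin{proof}
We use the notation and the events of the proof of Theorem \ref{th:main}. By \eqref{eq:eig},
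$\hat\lambda=\lambda+y$ with $|y|\lesssim\delta/\ell$. The eigenvalues of $K$ interlace those of
$W$. So all the eigenvalues of $W$, and all $\hat\lambda_i$ with $i\ne k+1$, lie in the set
$\{w\ge0:|w-\lambda|\ge1/\ell\}$. On each component of this set, the functions
$(\hat\lambda-w)^{-1}$ and $w(\hat\lambda-w)^{-2}$ are monotone. They are $O(\ell)$ and
$O(\lambda\ell^2)$, respectively. Interlacing therefore gives
$$
A_1=\trn G_y+O(\ell/n),\qquad A_2=\trn(WG_y^2)+O(\lambda\ell^2/n).
$$
By \eqref{eq:P1}, $\trn G_y=\trn G+O(|y|/\eps)=1+O(\delta)$. Also
$\trn(WG_y^2)=(1+O(\delta))\trn F$, $\ell/n\lesssim\delta$ and
$\lambda\ell^2/n\lesssim\delta^2/\alpha$. Hence
$$
\frac\alpha{\hat\alpha}=\alpha\Bigl(1+\frac{A_2}{A_1}\Bigr)
=1+O\bigl((1-\alpha)\delta+\delta^2\bigr).
$$
Since $\la\hat\theta,\theta\ra^2=\la\hat P\theta,\theta\ra$, the bound \eqref{eq:T1} now yields
$\la\tilde\theta,\theta\ra=1+O(\delta(\sqrt{1-\alpha}+\delta))$. For $v=u-Pu$ we have
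$\nu(v)=\nu(u)$, and by \eqref{eq:T2}
$$
\la\tilde\theta,v\ra=\frac{\la\hat P\theta,v\ra}{\sqrt{\hat\alpha}\,\la\hat\theta,\theta\ra}
=\nu(u)\bigl(\la\zeta(v),\theta\ra+O(\delta\sqrt t)\bigr).
$$
Adding the two components of $u$ completes the proof.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AH} A. Adhikari and J. Huang. Dyson Brownian motion for general $\beta$ and potential at
the edge. {\it Probab. Theory Related Fields} 178, 2020.
\bibitem{Agterberg} J. Agterberg. Statistical inference for linear functions of eigenvectors with
small eigengaps. arXiv:2308.02480.
\bibitem{Anderson} T. W. Anderson. Asymptotic theory for principal component analysis.
{\it Ann. Math. Statist.} 34, 1963.
\bibitem{BS} Z. D. Bai and J. W. Silverstein. Exact separation of eigenvalues of large dimensional
sample covariance matrices. {\it Ann. Probab.} 27, 1999.
\bibitem{BBP} J. Baik, G. Ben Arous and S. P\'ech\'e. Phase transition of the largest eigenvalue
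for nonnull complex sample covariance matrices. {\it Ann. Probab.} 33, 2005.
\bibitem{BBvH} A. S. Bandeira, M. T. Boedihardjo and R. van Handel. Matrix concentration
inequalities and free probability. {\it Invent. Math.} 234, 2023.
\bibitem{BDWW} Z. Bao, X. Ding, J. Wang and K. Wang. Statistical inference for principal
components of spiked covariance matrices. {\it Ann. Statist.} 50, 2022.
\bibitem{BSS} J. Batson, D. A. Spielman and N. Srivastava. Twice-Ramanujan sparsifiers.
{\it SIAM J. Comput.} 41, 2012.
\bibitem{BKYY} A. Bloemendal, A. Knowles, H.-T. Yau and J. Yin. On the principal components of
sample covariance matrices. {\it Probab. Theory Related Fields} 164, 2016.
\bibitem{Cheng} C. Cheng. Dimension-free spectral laws and the risk of spectral filters.
arXiv:2611.21254.
\bibitem{CM} C. Cheng and A. Montanari. Dimension free ridge regression. {\it Ann. Statist.} 52,
2024.
\bibitem{DPR} J. Dauxois, A. Pousse and Y. Romain. Asymptotic theory for the principal component
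analysis of a vector random function: some applications to statistical inference.
{\it J. Multivariate Anal.} 12, 1982.
\bibitem{DLH} T. H. Dinh, C. T. Le and M. T. Ho. Spectral reduction of sample covariance matrices
and applications to principal component analysis. arXiv:2612.16989.
\bibitem{JW1} M. Jirak and M. Wahl. Relative perturbation bounds with applications to empirical
covariance operators. {\it Adv. Math.} 412, 2023.
\bibitem{JW2} M. Jirak and M. Wahl. Quantitative limit theorems and bootstrap approximations for
empirical spectral projectors. {\it Probab. Theory Related Fields} 190, 2024.
\bibitem{KY} A. Knowles and J. Yin. Anisotropic local laws for random matrices.
{\it Probab. Theory Related Fields} 169, 2017.
\bibitem{KLN} V. Koltchinskii, M. L\"offler and R. Nickl. Efficient estimation of linear
functionals of principal components. {\it Ann. Statist.} 48, 2020.
\bibitem{KL} V. Koltchinskii and K. Lounici. Asymptotics and concentration bounds for bilinear
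forms of spectral projectors of sample covariance.
{\it Ann. Inst. Henri Poincar\'e Probab. Stat.} 52, 2016.
\bibitem{LCPC} G. Li, C. Cai, H. V. Poor and Y. Chen. Minimax estimation of linear functions of
eigenvectors in the face of small eigen-gaps. arXiv:2104.03298.
\bibitem{Mestre} X. Mestre. Improved estimation of eigenvalues and eigenvectors of covariance
matrices using their sample estimates. {\it IEEE Trans. Inform. Theory} 54, 2008.
\bibitem{PS} L. Pastur and M. Shcherbina. {\it Eigenvalue Distribution of Large Random Matrices.}
Amer. Math. Soc., 2011.
\bibitem{Paul} D. Paul. Asymptotics of sample eigenstructure for a large dimensional spiked
covariance model. {\it Statist. Sinica} 17, 2007.
\bibitem{PZHB} Z. Pu, X. Zhang, J. Hu and Z. Bai. The asymptotic properties of the extreme
eigenvectors of high-dimensional generalized spiked covariance model. arXiv:2405.08524.
\bibitem{Seo} W. Seo. Asymptotics of ultra-high-dimensional generalized spiked sample covariance
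matrix. arXiv:2604.26178.
\bibitem{SW} P. von Soosten and S. Warzel. Random characteristics for Wigner matrices.
{\it Electron. Commun. Probab.} 24, 2019.
\bibitem{Ver} R. Vershynin. {\it High-Dimensional Probability.} Cambridge Univ. Press, 2018.
\bibitem{Wahl} M. Wahl. On the perturbation series for eigenvalues and eigenprojections.
arXiv:1910.08460.
\end{thebibliography}

\end{document}
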